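\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vac}{\mathbf{0}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}

\title[Non-Gibbsian Steady States of Conservative Lattice Gases]{Sum Rules and Non-Gibbsian Steady States for Conservative Lattice Gases without Detailed Balance}
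\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary measures of finite-range exchange dynamics on $\Z^d$ with $q$ species of particles, without detailed balance. We prove that, for $d\ge2$, $q\ge2$ and all rates outside a closed set of Lebesgue measure zero, no translation invariant stationary measure is a Gibbs measure for any absolutely summable interaction. The same conclusion holds for the multi-class asymmetric exclusion process in every dimension, and for a two-temperature Ising lattice gas with a single species. For generic dynamics with a single species, we exclude the Gibbs measures of all summable lattice-gas potentials. In this class, the planar Katz--Lebowitz--Spohn model with Metropolis or heat-bath rates has a stationary Gibbs measure if and only if the coupling or the field vanishes. The results hold at all densities and involve no small parameter. They follow from exact sum rules that one stationary Gibbs measure imposes on the dynamics of two particles.
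\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the steady states of stochastic lattice gases that conserve the number of particles and violate detailed balance. We ask whether such a state can be described by an effective Hamiltonian, and we show that in dimension two and higher the answer is typically negative.

\subsection{Overview}
The rates of an equilibrium lattice gas are built from a Hamiltonian, whose Gibbs measures are then stationary. If the particles are pushed by a field, or are coupled to heat baths at different temperatures, stationary measures still exist at every density, but as a rule they cannot be computed. In a finite volume one can always write the steady state as $e^{-H}$. The issue is whether $H$ keeps a meaning as the volume grows, that is, whether the steady state on $\Z^d$ is a Gibbs measure for \emph{some} interaction. If it were, the variational principle and the other tools of equilibrium theory would be available far from equilibrium.

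We consider this question for exchange dynamics. Each site of $\Z^d$ is empty or holds a particle of one of $q$ species, and neighboring sites exchange their contents at translation invariant rates that depend on the configuration nearby. The class contains the driven lattice gas of Katz, Lebowitz and Spohn \cite{KLS84} (the KLS model), Kawasaki dynamics with two temperatures, and the multi-species exclusion processes; see \cite{Spo91,SZ95}.

Our objective is to prove that the absence of stationary Gibbs measures is the generic situation, and to establish it for standard models. We assume nothing about uniqueness or mixing of the steady states, and the rates need not be close to those of a solvable model.

\subsection{Background and related work}
Under detailed balance, the translation invariant stationary measures are the canonical Gibbs measures \cite{Geo79}, by the free energy method of Holley \cite{Hol71}. Without detailed balance there is an alternative. K\"unsch \cite{Kun84} showed for spin-flip dynamics that if one translation invariant stationary measure is Gibbs, then all of them are. Asselah \cite{Ass98} proved the analogue for exchange dynamics: if one such measure is Gibbs for a summable potential, then all are mixtures of Gibbs measures for that potential, with different chemical potentials. These theorems do not say which side of the alternative occurs.

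It has long been expected that the non-Gibbsian side is the common one; see \cite{LS88,EFS93,MV94,ELS96} for discussions. The classical examples are special. Lebowitz and Schonmann \cite{LS88} treated the voter model, and Speer \cite{Spe94} treated the totally asymmetric exclusion process with two classes of particles on $\Z$, whose steady states are explicit. Algebraic criteria for the stationarity of product or Markov measures are given in \cite{FM20}, but such criteria do not address interactions of infinite range. We know of no published proof, for an exchange dynamics with positive rates in $d\ge2$, that its steady states are not Gibbs measures.

For conservative dynamics in $d\ge2$, the expectation rests on the prediction of Garrido, Lebowitz, Maes and Spohn \cite{GLMS90} and of Grinstein, Lee and Sachdev \cite{GLS90} that correlations generically decay like $|x|^{-d}$. Slow decay does not by itself exclude the Gibbs property, as critical points show. The work closest to ours is that of Tasaki \cite{Tas04}. He found an $|x|^{-d}$ tail in the steady state of the driven lattice gas with only two particles, noticed that it is absent for exponential rates, and suggested that it carries over to positive density and obstructs the Gibbs property. Lefevere and Tasaki \cite{LT05} studied the effective interaction by a high-temperature expansion. We make the passage between two particles and positive density rigorous, and we treat the two-particle problem at all values of the parameters.

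Two identities of nonequilibrium thermodynamics enter our argument. The first is the Onsager-type symmetry of the currents of several conserved quantities, proved by T\'oth and Valk\'o \cite{TV03} for product measures and by Grisi and Sch\"utz \cite{GS11} under decay of correlations. The second is the Einstein relation between diffusivity, mobility and compressibility \cite{Spo91,ELS96}, whose failure is the mechanism behind the prediction of \cite{GLMS90}. We derive integrated forms of both from the Gibbs property alone.

\subsection{Description of the main results}
We call a measure \emph{Gibbsian} if it has positive, continuous and translation covariant conditional probabilities. This includes every translation invariant Gibbs measure of an absolutely summable interaction. The rates of a given range form an open orthant of a finite-dimensional space.

Our first result is that, for $d\ge2$ and $q\ge2$, all rates outside a closed set of measure zero have no Gibbsian stationary measure (Theorem~\ref{thm:generic}). For $q=1$ we prove the same statement for a smaller class, the \emph{summable} Gibbs measures (Theorem~\ref{thm:generic-one}). This class contains the Gibbs measures of all Hamiltonians
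\begin{equation}\label{eq:intro-H}
H(\eta)=\sum_{A}J_A\prod_{x\in A}\eta_x,\qquad J_{A+x}=J_A,\qquad\sum_{A\ni0}|J_A|<\infty .
\end{equation}

Our second result concerns specific models. The multi-class asymmetric exclusion process has no Gibbsian stationary measure in any dimension, which extends Speer's theorem. The same holds for a two-temperature lattice gas of Ising chains, with one species (Theorem~\ref{thm:models}). For the planar KLS model with Metropolis or heat-bath rates, and for the planar two-temperature Kawasaki dynamics, we determine exactly the parameters at which a stationary summable Gibbs measure exists (Theorem~\ref{thm:KLS}).

All these statements follow from a criterion (Theorem~\ref{thm:sum-rules}). If a Gibbsian stationary measure exists, then the relative position of two particles has an invariant measure $w$ that tends to $1$ at infinity. Moreover, finitely many values of $w$ satisfy explicit linear relations, which we call sum rules.

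\subsection{Proof techniques}
Suppose that some stationary measure is Gibbsian. Its interaction is unknown and merely continuous, and the measure may have any density. This raises three difficulties.

The first is to reach a regime where one can compute. As in \cite{Kun84,Ass98}, we express stationarity through the rates of the reversed dynamics. The result is an identity that holds for \emph{every} translation invariant measure (Lemma~\ref{lem:balance}). We may therefore add an arbitrary periodic chemical potential to the interaction. This gives an exact microscopic version of the Hamilton--Jacobi equation of macroscopic fluctuation theory \cite{BDGJL15} (Lemma~\ref{lem:HJ}), which we use with a very negative and slowly varying chemical potential.

The second difficulty is that a continuous interaction has no virial expansion, and phase transitions cannot be excluded at any fugacity $z>0$. The sum rules appear at order $z^2$, while the density is known only up to $o(z)$. We avoid expanding the density. It is a subgradient of one convex pressure, so it makes the same unknown contribution in each lattice direction, and this contribution cancels when two directions are compared.

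The third is to show that the sum rules fail. For generic rates, we reduce them to the vanishing of a real analytic function and exhibit one point where it is not zero. For the KLS model we use a sign argument, based on three values of a fourth difference of the lattice Green function.

\subsection{Organization of the paper}
Section~\ref{sec:model} defines the dynamics, the Gibbs property and the two-particle chain, and Section~\ref{sec:results} contains the assumptions and the theorems. Section~\ref{sec:tilts} studies tilted Gibbs measures. The sum rules are derived in Section~\ref{sec:sum}, and they are applied to the explicit models in Section~\ref{sec:examples} and to generic rates in Section~\ref{sec:generic}. Appendix~\ref{app} holds three lemmas on random walks.

\section{Model formulation and notation}\label{sec:model}

\subsection{Setup of the problem}
Fix integers $d,q\ge1$ and give $\Omega=\{0,1,\ldots,q\}^{\Z^d}$ the product topology. The value $\eta_x=0$ means that $x$ is empty, and $\eta_x=a\ge1$ means that it holds a particle of species $a$. The empty configuration is $\vac$, and a configuration is \emph{finite} if it has finitely many particles. Translations act by $(\tau_x\eta)_y=\eta_{x+y}$ and $\tau_xf=f\circ\tau_x$.

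The bond $\bb=(x,i)$ joins $x$ and $x+e_i$, and $\eta^\bb$ is obtained from $\eta$ by exchanging the values at its ends. Let $c_1,\ldots,c_d$ be nonnegative local functions on $\Omega$, with the normalization $c_i(\eta)=0$ when $\eta_0=\eta_{e_i}$. The dynamics has generator
\[
Lf=\sum_{\bb}c_\bb\,\nabla_\bb f,\qquad c_{(x,i)}=\tau_xc_i,\qquad\nabla_\bb f(\eta)=f(\eta^\bb)-f(\eta).
\]
A probability measure $\mu$ is stationary if and only if $\mu(Lf)=0$ for every local $f$ \cite[Chapter~I]{Lig85}. Time averages of the process started from product measures give translation invariant stationary measures with any prescribed densities.

For a finite set $\Lambda$, let $\xi_\Lambda\eta$ be the configuration equal to $\xi$ in $\Lambda$ and to $\eta$ outside.

\begin{definition}[Gibbsian measures]\label{def:Gibbs}
A \emph{cocycle} is a positive function $R(\eta,\zeta)$, defined when $\eta$ and $\zeta$ differ at finitely many sites, such that $R(\eta,\zeta)R(\zeta,\xi)=R(\eta,\xi)$ and all the maps $\eta\mapsto R(\eta,\xi_\Lambda\eta)$ are continuous. A probability measure $\nu$ is \emph{Gibbs for $R$} if
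\begin{equation}\label{eq:DLR}
\int_{\{\eta=\xi\text{ on }\Lambda\}}f\,d\nu=\int_{\{\eta=0\text{ on }\Lambda\}}f(\xi_\Lambda\eta)\,R(\eta,\xi_\Lambda\eta)\,\nu(d\eta)
\end{equation}
for all finite $\Lambda$, all $\xi$ and all continuous $f$. It is \emph{Gibbsian} if it is Gibbs for a translation invariant cocycle.
\end{definition}

These are the Dobrushin--Lanford--Ruelle equations, with $R(\eta,\zeta)$ in the role of $e^{H(\eta)-H(\zeta)}$. They imply that $\nu$ has full support, that $\nu$ determines $R$, and that
\begin{equation}\label{eq:change}
\int f(\eta^\bb)\,\nu(d\eta)=\int f(\eta)\,R(\eta,\eta^\bb)\,\nu(d\eta).
\end{equation}
Any interaction $\Phi$ with $\sum_{A\ni x}\|\Phi_A\|_\infty<\infty$ for all $x$ defines a cocycle. If one of its Gibbs measures is translation invariant, then so is the cocycle, and the measure is Gibbsian. We use the standard fact that a cocycle invariant under $N\Z^d$ has a Gibbs measure invariant under $N\Z^d$ \cite[Chapters~4 and~5]{Geo11}.

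For a finite configuration $\xi$ we write $W(\xi)=R(\vac,\xi)$. When $q=1$ we identify $\xi$ with its set of particles.

\begin{definition}[Summable Gibbs measures]\label{def:summable}
Let $q=1$. A Gibbsian measure is \emph{summable} if
\[
\sum_{x\ne0}\left|\log\frac{W(\{0,x\})}{W(\{0\})W(\{x\})}\right|<\infty .
\]
\end{definition}

For the Hamiltonian \eqref{eq:intro-H} the summand is $|J_{\{0,x\}}|$. For a general interaction it is at most $4\sum_{A\ni0,x}\|\Phi_A\|_\infty$. Hence the definition also covers all interactions with $\sum_{A\ni0}|A|\,\|\Phi_A\|_\infty<\infty$.

\subsection{The two-particle dynamics}\label{ss:two}
Let $p^a(e)$ be the rate at which a particle of species $a$, alone in the lattice, jumps by the unit vector $e$, and let $v^a=\sum_ep^a(e)\,e$ be its mean velocity. Put $b=\min\{q,2\}$. For $x\ne0$, let $\xi^x$ consist of a particle of species $1$ at the origin and a particle of species $b$ at $x$.

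Start the dynamics from $\xi^x$. If $q=1$, the two particles never exchange with each other, so they can still be told apart. The position of the second particle relative to the first is a Markov chain on $\Z^d\setminus\{0\}$, whose generator matrix we call $Q$. Outside a finite set, $Q$ agrees with the generator $Q_0$ of the random walk with jump rates and drift
\[
r(e)=p^b(e)+p^1(-e),\qquad v=\sum_er(e)\,e=v^b-v^1 .
\]
If $q=1$, then $v=0$ and we write $r_i=r(e_i)=r(-e_i)$. We extend $Q$ to $\Z^d$ by $Q(0,\cdot)=Q_0(0,\cdot)$ and $Q(x,0)=0$ for $x\ne0$. The matrix $V=Q-Q_0$ then has finitely many nonzero entries, and its rows sum to zero.

\begin{definition}[Pair weights]\label{def:pair}
A \emph{pair weight} is a function $w$ on $\Z^d$ that vanishes at the origin, is positive elsewhere, tends to $1$ at infinity and satisfies $wQ=0$. Its \emph{source} is the finitely supported function $s=wV$, which has sum zero. We set
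\begin{equation}\label{eq:moments}
D(w)=\sum_xs(x)\,x\in\R^d,\qquad B_i(w)=\frac1{r_i}\sum_xs(x)\,x_i^2,
\end{equation}
where $B_i$ is used only when $q=1$ and $r_i>0$.
\end{definition}

\subsection{Notation}
Matrices act by $(wQ)(x)=\sum_yw(y)Q(y,x)$ and $(Qf)(x)=\sum_yQ(x,y)f(y)$. We write $\Lambda_N=\{0,\ldots,N-1\}^d$ and $\T=\R/\Z$. The vector of occupation variables at $x$ and the current across the bond $(0,i)$ are
\[
n_x=\bigl(\ind\{\eta_x=a\}\bigr)_{a=1}^q,\qquad j_i=(j_i^a)_{a=1}^q=c_i\,(n_0-n_{e_i}).
\]
The Fourier transform is $\hat u(k)=\sum_xu(x)e^{\ii k\cdot x}$, for $k\in[-\pi,\pi]^d$, and
\[
\psi(k)=\sum_er(e)\bigl(1-e^{\ii k\cdot e}\bigr),\qquad\sigma_i(k)=2-2\cos k_i .
\]
Thus $\widehat{uQ_0}=-\psi\hat u$, and $\psi=\sum_ir_i\sigma_i$ when $q=1$.

\section{Assumptions and Main Results}\label{sec:results}

\subsection{Assumptions}
We use the following conditions on the rates. The first is always in force.

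\medskip
\textbf{(A1).} For some integer $m\ge0$, each $c_i$ depends only on the sites within $\ell^1$-distance $m$ of $\{0,e_i\}$.

\medskip
\textbf{(A2).} $c_i(\eta)>0$ whenever $\eta_0\ne\eta_{e_i}$.

\medskip
We denote by $\C_m$ the set of rates that satisfy (A1)--(A2). Listing the positive values of the $c_i$ identifies $\C_m$ with $(0,\infty)^n$ for some $n$. In one result we also need the gradient condition:

\medskip
\textbf{(G).} $q=1$, and for each $i$ there is a local function $h_i$ such that $j_i=h_i-\tau_{e_i}h_i$.

\subsubsection{Examples}\label{ss:ex}
The formulas below give $c_i(\eta)$ when $\eta_0\ne\eta_{e_i}$.

\smallskip
(1) (Multi-class asymmetric exclusion). Let $q\ge2$, order the states by $1\succ2\succ\cdots\succ q\succ0$, and fix $p_i^\pm\ge0$. Set $c_i=p_i^+$ if $\eta_0\succ\eta_{e_i}$, and $c_i=p_i^-$ otherwise. This is the basic coupling of $q$ ordered asymmetric exclusion processes.

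\smallskip
(2) (Ising chains at two temperatures). Let $q=1$, $\kappa_1,\ldots,\kappa_d>0$ and $\theta=\tanh(K/2)$, with $K\in\R$. Set
\[
c_1=\kappa_1\bigl[1-\theta\,(\eta_{-e_1}-\eta_{2e_1})(\eta_0-\eta_{e_1})\bigr],\qquad c_i=\kappa_i\quad(i\ge2).
\]
These are the heat-bath rates for the energy $-\sum_x\eta_x\eta_{x+e_1}$, at inverse temperature $K$ along the first axis and at infinite temperature along the others. As is well known for such one-dimensional rates \cite{KLS84,Spo91}, (G) holds. One may take $h_i=\kappa_i\eta_0$ for $i\ge2$, and
\[
h_1=\kappa_1\bigl[\eta_0-\theta\,(\eta_{-e_1}\eta_0+\eta_0\eta_{e_1}+\eta_{-e_1}\eta_{e_1}-2\eta_{-e_1}\eta_0\eta_{e_1})\bigr].
\]

\smallskip
(3) (KLS and two-temperature Kawasaki dynamics). Let $q=1$, $d=2$, and let $\mathcal H$ be minus the number of occupied nearest-neighbor pairs. Fix $K_1,K_2,E\in\R$ and a positive function $\phi$ with $\phi(h)=e^{-h}\phi(-h)$. A particle jumps by $e=\pm e_i$ to an empty site at rate
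\[
\phi\bigl(K_i\,\Delta\mathcal H-E\,e\cdot e_1\bigr),
\]
where $\Delta\mathcal H$ is the resulting change of $\mathcal H$. The KLS model is the case $K_1=K_2=K$, and the two-temperature model is the case $E=0$. The Metropolis rates have $\phi(h)=\min\{1,e^{-h}\}$, and the heat-bath rates have $\phi(h)=2/(1+e^h)$.

\subsection{Main results}

\subsubsection{Generic rates}
We begin with the main theorem.

\begin{theorem}[Several species]\label{thm:generic}
Let $d\ge2$, $q\ge2$ and $m\ge0$. There is a relatively closed set $\mathcal N\subset\C_m$ of Lebesgue measure zero such that, for every $c\in\C_m\setminus\mathcal N$, no stationary measure is Gibbsian. In particular, for such rates no translation invariant stationary measure is a Gibbs measure for an absolutely summable interaction.
\end{theorem}

\begin{theorem}[One species]\label{thm:generic-one}
Let $d\ge2$, $q=1$ and $m\ge1$. There is a relatively closed set $\mathcal N\subset\C_m$ of Lebesgue measure zero such that, for every $c\in\C_m\setminus\mathcal N$, no stationary measure is a summable Gibbs measure.
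\end{theorem}

Theorems~\ref{thm:generic} and~\ref{thm:generic-one} are proved in Section~\ref{sec:generic}. An exceptional set is needed in both, because of the reversible rates. The condition $m\ge1$ is needed in the second, because Bernoulli measures are stationary when $q=1$ and $m=0$.

\subsubsection{Explicit models}
The standard models have symmetries, so they are not covered by a statement about almost all rates. We treat them separately.

\begin{theorem}[Two non-Gibbsian models]\label{thm:models}
No stationary measure is Gibbsian in either of the following cases:
\begin{enumerate}
\item[(a)] Example \textup{(1)}, with $d\ge1$ and $p_i^+\ne p_i^-$ for some $i$;
\item[(b)] Example \textup{(2)}, with $d\ge2$ and $K\ne0$.
\end{enumerate}
\end{theorem}

For the totally asymmetric process on $\Z$ with two classes, part (a) goes back to \cite{Spe94}. The conditions on $p_i^\pm$ and $K$ are sharp, since product measures are stationary when they fail.

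\begin{theorem}[The driven lattice gas]\label{thm:KLS}
In Example \textup{(3)}, suppose that
\begin{equation}\label{eq:KLS-condition}
\frac{\phi(-K_1-E)+\phi(-K_1+E)}{\phi(K_1-E)+\phi(K_1+E)}\ne e^{K_2}.
\end{equation}
Then no stationary measure is a summable Gibbs measure. In particular:
\begin{enumerate}
\item[(a)] the KLS model with Metropolis or heat-bath rates has a stationary summable Gibbs measure if and only if $KE=0$;
\item[(b)] for every $\phi$, the two-temperature model has one if and only if $K_1=K_2$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:models} and~\ref{thm:KLS} are proved in Section~\ref{sec:examples}.

\subsubsection{Sum rules}
The four theorems above rest on the following necessary conditions.

\begin{theorem}[Sum rules]\label{thm:sum-rules}
Assume \textup{(A1)}, and suppose that some stationary measure $\mu$ is Gibbsian. Then there is a pair weight $w$ with the following properties.
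\begin{enumerate}
\item[(i)] If $q\ge2$, then $D(w)\in\R v$. In particular, $D(w)=0$ if $v=0$.
\item[(ii)] If \textup{(A2)} and \textup{(G)} hold, then $B_1(w)=\cdots=B_d(w)$.
\item[(iii)] If $q=1$, \textup{(A2)} holds and $\mu$ is summable, then $B_1(w)=\cdots=B_d(w)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:sum-rules} is proved in Subsection~\ref{ss:sum-proof}. The measure $\mu$ need not be translation invariant. Also, parts (i) and (ii) do not require $w-1$ to be summable.

\begin{remark}[What is not proved]
For one species without \textup{(G)}, and in particular for the KLS model, we exclude only summable Gibbs measures. We do not know whether these models can have stationary measures that are Gibbsian but not summable. Theorem~\ref{thm:KLS} is restricted to $d=2$. It says nothing about the KLS model with the exponential rates $\phi(h)=e^{-h/2}$, for which \eqref{eq:KLS-condition} fails, as observed in \cite{Tas04}.
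\end{remark}

\section{Tilted Gibbs measures: identities and estimates}\label{sec:tilts}

In this section and the next, $\mu$ is a stationary measure that is Gibbs for a translation invariant cocycle $R$.

We use twice the following consequence of uniform continuity. If $\varphi$ is continuous on $\Omega$, and if $\eta^{(x)}$ and $\zeta^{(x)}$ agree on $\Lambda_N$ for each $x\in\Lambda_N$, then
\begin{equation}\label{eq:osc}
\sum_{x\in\Lambda_N}\bigl|\tau_x\varphi(\eta^{(x)})-\tau_x\varphi(\zeta^{(x)})\bigr|=o(N^d),
\end{equation}
uniformly in the configurations. Indeed, for each fixed $n$, all but $o(N^d)$ sites of $\Lambda_N$ are at distance at least $n$ from its complement.

\subsection{The Hamilton--Jacobi identity}
Define the continuous functions
\[
g_\bb(\eta)=c_\bb(\eta^\bb)R(\eta,\eta^\bb)-c_\bb(\eta),\qquad g=\sum_{i=1}^dg_{(0,i)} .
\]

\begin{lemma}\label{lem:balance}
Every translation invariant probability measure $\nu$ on $\Omega$ satisfies $\nu(g)=0$.
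\end{lemma}

\begin{proof}
Let $f$ be the indicator of the cylinder $\{\eta=\xi\text{ on }\Lambda_N\}$, and let $G_N$ be the sum of $g_\bb$ over the bonds that meet $\Lambda_N$. By \eqref{eq:change}, $\mu(c_\bb\nabla_\bb f)=\mu(fg_\bb)$. Hence $\mu(fG_N)=\mu(Lf)=0$. Since $\mu(f)>0$, the function $G_N$ has mean zero on each such cylinder.

Now $G_N=\sum_{x\in\Lambda_N}\tau_xg+O(N^{d-1})$, so by \eqref{eq:osc} its oscillation on each cylinder is $o(N^d)$, uniformly in $\xi$. Therefore $\|G_N\|_\infty=o(N^d)$. Integrating against $\nu$ gives $N^d\nu(g)=o(N^d)$.
\end{proof}

From now on we use only the conclusion of Lemma~\ref{lem:balance}. It remains true when $c$ and $R$ are restricted to $\{0,1,2\}^{\Z^d}$, and this restriction does not change the two-particle chain. We may therefore assume that $q\le2$. Furthermore, $g$ does not change when constant chemical potentials are added to $R$, because exchanges conserve each species. We may therefore assume that
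\begin{equation}\label{eq:normal}
W(\xi)=1\quad\text{for every configuration $\xi$ with one particle.}
\end{equation}

An \emph{$N$-periodic tilt} is a formal sum $F=\sum_xF_x$ of local functions with $F_{x+Ny}=\tau_{Ny}F_x$. It defines the cocycle
\[
R^F(\eta,\zeta)=R(\eta,\zeta)\exp\sum_x\bigl(F_x(\zeta)-F_x(\eta)\bigr),
\]
in which the sum has finitely many nonzero terms. Similarly, $\nabla_\bb F=\sum_x\nabla_\bb F_x$ is a local function.

\begin{lemma}[Hamilton--Jacobi identity]\label{lem:HJ}
Let $F$ be an $N$-periodic tilt, and let $\nu$ be Gibbs for $R^F$ and invariant under $N\Z^d$. Then
\begin{equation}\label{eq:HJ}
\sum_{x\in\Lambda_N}\sum_{i=1}^d\nu\Bigl(c_{(x,i)}\bigl(e^{\nabla_{(x,i)}F}-1\bigr)\Bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:change} to $\nu$, to $R^F$ and to $f(\eta)=c_\bb(\eta^\bb)e^{-\nabla_\bb F(\eta)}$. Since $\nabla_\bb F(\eta^\bb)=-\nabla_\bb F(\eta)$, this gives
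\[
\nu\bigl(c_\bb e^{\nabla_\bb F}\bigr)=\int c_\bb(\eta^\bb)R(\eta,\eta^\bb)\,\nu(d\eta).
\]
The left-hand side of \eqref{eq:HJ} is thus $\sum_{x\in\Lambda_N}\nu(\tau_xg)$. It vanishes by Lemma~\ref{lem:balance}, because the average of the translates of $\nu$ over $\Lambda_N$ is translation invariant.
\end{proof}

\subsection{Low fugacity and the pair weight}
For $\lambda\in\R^q$, let $\G_\lambda$ be the set of translation invariant Gibbs measures for the tilt $F_x=\lambda\cdot n_x$. We write $z_a=e^{\lambda_a}$, and $z^\xi$ for the product of $z_a$ over the particles of a finite configuration $\xi$. The set $\G_\lambda$ is nonempty, but it may contain measures with different densities.

\begin{lemma}\label{lem:low}
\textup{(a)} Let $\Lambda$ be finite and let $\xi$ have all its particles in $\Lambda$. As $|z|\to0$,
\[
\nu(\eta=\xi\text{ on }\Lambda)=z^\xi\bigl(W(\xi)+o(1)\bigr),\qquad\text{uniformly in }\nu\in\G_\lambda .
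\]
\textup{(b)} There is a convex function $P\colon\R^q\to\R$ such that $\nu(n_0)$ is a subgradient of $P$ at $\lambda$, for every $\lambda\in\R^q$ and every $\nu\in\G_\lambda$.
\end{lemma}

\begin{proof}
For $\nu\in\G_\lambda$, equation \eqref{eq:DLR} with $f=1$ reads
\begin{equation}\label{eq:cyl}
\nu(\eta=\xi\text{ on }\Lambda)=z^\xi\int_{\{\eta=0\text{ on }\Lambda\}}R(\eta,\xi_\Lambda\eta)\,\nu(d\eta).
\end{equation}
Taking $\Lambda=\{x\}$ gives $\nu(\eta_x\ne0)\le C|z|$. Hence $\nu$ converges weakly to the point mass at $\vac$ as $|z|\to0$, uniformly over $\G_\lambda$. Part (a) follows from \eqref{eq:cyl} and the continuity of $R$.

For (b), let $P_N(\lambda)=N^{-d}\log\sum_\xi W(\xi)z^\xi$, where $\xi$ ranges over the configurations with all particles in $\Lambda_N$. Suppose that $\eta=0$ on $\Lambda_N$, and insert the particles of $\xi$ one at a time. This writes $\log R(\eta,\xi_{\Lambda_N}\eta)$ as a sum of translates of $q$ fixed continuous functions, with one term for each particle. In particular $W(\xi)\le C^{N^d}$, so the convex functions $P_N\ge0$ are locally bounded, uniformly in $N$. A subsequence converges pointwise to a convex function $P$.

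By the same decomposition and \eqref{eq:osc}, $\log R(\eta,\xi_{\Lambda_N}\eta)=\log W(\xi)+o(N^d)$, uniformly in $\xi$ and $\eta$. Then \eqref{eq:cyl} and Jensen's inequality give, for every $\lambda'\in\R^q$,
\[
(\lambda'-\lambda)\cdot\nu(n_0)\le N^{-d}\log\nu\Bigl(\exp\sum_{x\in\Lambda_N}(\lambda'-\lambda)\cdot n_x\Bigr)=P_N(\lambda')-P_N(\lambda)+o(1).
\]
Passing to the limit along the subsequence proves (b).
\end{proof}

\begin{proposition}[The pair weight]\label{prop:pair}
The function defined by $w(0)=0$ and $w(x)=W(\xi^x)$ for $x\ne0$ is a pair weight.
\end{proposition}

\begin{proof}
Let $\zeta^x$ consist of one particle of species $b$ at $x$. By \eqref{eq:normal}, $w(x)=R(\zeta^x,\xi^x)$ is the factor for inserting a particle of species $1$ at the origin of $\zeta^x$. Since $\zeta^x\to\vac$ as $|x|\to\infty$, continuity and \eqref{eq:normal} give $w(x)\to1$.

Fix $x\ne0$ and let $f=\ind\{\eta_0=1,\ \eta_x=b\}$. We first show that, for each $\lambda$, some $\nu\in\G_\lambda$ satisfies $\nu(Lf)=0$. Let $\nu_t$ be a translation invariant Gibbs measure for the tilt $F_y=\lambda\cdot n_y+t\,\tau_yf$. Lemma~\ref{lem:HJ} with $N=1$ gives
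\[
0=t\sum_{i,y}\nu_t\bigl(c_{(0,i)}\nabla_{(0,i)}\tau_yf\bigr)+O(t^2)=t\,\nu_t(Lf)+O(t^2).
\]
Any weak limit point $\nu$ of $\nu_t$ as $t\downarrow0$ belongs to $\G_\lambda$, by \eqref{eq:DLR}, and satisfies $\nu(Lf)=0$.

Now take all $z_a$ equal to $\e$. The function $Lf$ depends on a finite set $\Lambda$ of sites, and it vanishes unless $\Lambda$ contains two particles of species $1$ and $b$. By Lemma~\ref{lem:low}(a),
\[
0=\e^{-2}\nu(Lf)\longrightarrow\sum_\zeta W(\zeta)\,Lf(\zeta)\qquad\text{as }\e\to0,
\]
where $\zeta$ ranges over the configurations that consist of two such particles. For $\zeta\ne\xi^x$, $Lf(\zeta)$ is the rate of the transition from $\zeta$ to $\xi^x$, and $-Lf(\xi^x)$ is the total rate of leaving $\xi^x$. Grouping the terms by the relative position of the two particles, we see that the sum equals $(wQ)(x)$. Finally, $(wQ)(0)=w(0)Q(0,0)=0$.
\end{proof}

\section{Slowly varying tilts and the sum rules}\label{sec:sum}

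\subsection{Two preliminary results}
We first apply Lemma~\ref{lem:HJ} to a chemical potential that varies slowly along one axis.

\begin{proposition}[Macroscopic identities]\label{prop:slow}
Let $\lambda\colon\T\to\R^q$ be smooth and let $1\le i\le d$. There is a measurable family $(\nu_u)_{u\in\T}$ such that $\nu_u\in\G_{\lambda(u)}$ for almost every $u$ and
\begin{equation}\label{eq:Euler}
\int_\T\lambda'(u)\cdot\nu_u(j_i)\,du=0 .
\end{equation}
If \textup{(G)} holds, then also
\begin{equation}\label{eq:Einstein}
\int_\T\Bigl[\lambda''(u)\,\nu_u(h_i)+\tfrac12\lambda'(u)^2\,\nu_u(c_i)\Bigr]du=0 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} (The local limit). Let $\nu_N$ be an $N\Z^d$-invariant Gibbs measure for the tilt $F_x=\lambda(x_i/N)\cdot n_x$. Define a probability measure $M_N$ on $\T\times\Omega$ by
\[
M_N(\varphi\otimes f)=N^{-d}\sum_{x\in\Lambda_N}\varphi(x_i/N)\,\nu_N(\tau_xf).
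\]
Along a subsequence, $M_N$ converges weakly. The first marginal of the limit is the Lebesgue measure, so the limit has the form $du\,\nu_u(d\eta)$.

Let $\varphi$ and $f$ be continuous. By periodicity and a shift of the summation index, $M_N(\varphi\otimes(\tau_yf-f))\to0$ for each $y$. Next, fix a finite $\Lambda$. The translate of $\nu_N$ by $x$ satisfies \eqref{eq:DLR} in $\Lambda$ for the constant chemical potential $\lambda(x_i/N)$, up to an error $O(1/N)$ that is uniform in $x$. We multiply this relation by $\varphi(x_i/N)$, average over $x$ and pass to the limit, which is possible because the integrands are continuous on $\T\times\Omega$. Countably many choices of $\varphi$, $f$, $y$, $\Lambda$ and $\xi$ show that $\nu_u\in\G_{\lambda(u)}$ for almost every $u$.

\smallskip
\textit{Step 2.} (The identities). Put $\delta_x=\lambda((x_i+1)/N)-\lambda(x_i/N)$. Then $\nabla_{(x,i)}F=\delta_x\cdot(n_x-n_{x+e_i})$, and $\nabla_\bb F=0$ for the bonds in the other directions. Expanding the exponential in \eqref{eq:HJ} gives
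\[
N^{-d}\sum_{x\in\Lambda_N}\Bigl[\delta_x\cdot\nu_N(\tau_xj_i)+\tfrac12\,\nu_N\Bigl(c_{(x,i)}\bigl(\delta_x\cdot(n_x-n_{x+e_i})\bigr)^2\Bigr)\Bigr]=O(N^{-3}).
\]
Multiplying by $N$ and passing to the limit proves \eqref{eq:Euler}. Under (G), summation by parts turns the sum of the first terms into $\sum_x(\delta_x-\delta_{x-e_i})\,\nu_N(\tau_xh_i)$, and the second term equals $\frac12\delta_x^2\,\nu_N(\tau_xc_i)$. Multiplying by $N^2$ proves \eqref{eq:Einstein}.
\end{proof}

We next expand averages at low fugacity, keeping the densities exact. For a local function $f$ with $f(\vac)=0$ and a finite configuration $\xi$, let $\Gamma f(\xi)=\sum_x\tau_xf(\xi)$. We denote by $f^{[a]}$ the value of $\Gamma f$ on a single particle of species $a$.

\begin{lemma}\label{lem:expansion}
Let $f$ be local, with $f(\vac)=0$. There are numbers $f^{[aa']}$, depending linearly on $f$, such that, as $|z|\to0$ and uniformly in $\nu\in\G_\lambda$,
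\begin{equation}\label{eq:expansion}
\nu(f)=\sum_af^{[a]}\,\nu(\eta_0=a)+\sum_{a\le a'}f^{[aa']}z_az_{a'}+o(|z|^2).
\end{equation}
If $f$ vanishes on all configurations without particles of species $a$, then $f^{[a']}=f^{[a'a']}=0$ for $a'\ne a$. Moreover, with $w$ as in Proposition~\ref{prop:pair},
\begin{equation}\label{eq:second}
\sum_{x\ne0}w(x)\bigl(\Gamma f(\xi^x)-f^{[1]}-f^{[b]}\bigr)=\begin{cases}f^{[12]},&q=2,\\ 2f^{[11]},&q=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta\supset\xi$ if $\eta$ agrees with $\xi$ at the sites occupied in $\xi$. By M\"obius inversion, $f=\sum_\xi\tilde f(\xi)\ind\{\eta\supset\xi\}$, a finite sum over nonempty finite configurations. The terms with one particle give the first sum in \eqref{eq:expansion} exactly, by translation invariance. For the other terms, Lemma~\ref{lem:low}(a) gives $\nu(\eta\supset\xi)=z^\xi(W(\xi)+o(1))$. Thus \eqref{eq:expansion} holds with $f^{[aa']}=\sum\tilde f(\xi)W(\xi)$, summed over the configurations of two particles of species $a$ and $a'$.

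The second assertion holds because $\tilde f(\xi)$ depends only on the values of $f$ on subconfigurations of $\xi$. Finally, $\Gamma f(\xi^x)-f^{[1]}-f^{[b]}=\sum_y\tilde f(\tau_y\xi^x)$. As $x$ and $y$ vary, $\tau_y\xi^x$ visits each configuration of two particles of species $1$ and $b$ once if $q=2$, and twice if $q=1$.
\end{proof}

\subsection{Proof of the sum rules}\label{ss:sum-proof}

\subsubsection*{Proof of Theorem~\ref{thm:sum-rules}}
Let $w$ be the pair weight of Proposition~\ref{prop:pair}. We use the identity $\sum_xs(x)\varphi(x)=\sum_xw(x)(V\varphi)(x)$, which holds for every function $\varphi$ on $\Z^d$.

\smallskip
\textit{Part} (i). Here $q=2$. The quantity $\Gamma j_i^a(\xi)$ is the sum of the instantaneous mean velocities, in direction $i$, of the particles of species $a$ in $\xi$. Hence $(j_i^a)^{[a]}=v_i^a$. For $\varphi(x)=x_i$, we also get $\Gamma(j_i^2-j_i^1)(\xi^x)=(Q\varphi)(x)$ and $Q_0\varphi=v_i$. So \eqref{eq:second} gives
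\begin{equation}\label{eq:Dj}
(j_i^2)^{[12]}-(j_i^1)^{[12]}=\sum_xw(x)(V\varphi)(x)=D_i(w).
\end{equation}

For $\ell\in\R^2$, consider the loop $\lambda(u)=\ell+(\cos2\pi u,\sin2\pi u)$. The convex function $P$ is differentiable almost everywhere. By Fubini's theorem, for almost every $\ell$ it is differentiable at $\lambda(u)$ for almost every $u$. We choose such points $\ell$ with $|\ell_1-\ell_2|\le1$ and $\e:=e^{(\ell_1+\ell_2)/2}\to0$. Then $z(u)=O(\e)$, uniformly in $u$.

Set $\rho(u)=\nabla P(\lambda(u))$. For each direction $i$, the family of Proposition~\ref{prop:slow} satisfies $\nu_u(n_0)=\rho(u)$ almost everywhere, by Lemma~\ref{lem:low}(b). In particular, the densities do not depend on $i$. Since $P\circ\lambda$ is Lipschitz and periodic,
\[
\mathcal A:=\int_\T\rho_2\lambda_2'\,du=-\int_\T\rho_1\lambda_1'\,du .
\]
By Lemma~\ref{lem:expansion},
\[
\nu_u(j_i^a)=v_i^a\rho_a+(j_i^a)^{[aa]}z_a^2+(j_i^a)^{[12]}z_1z_2+o(\e^2).
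\]
We insert this in \eqref{eq:Euler}. The integrals of $z_a^2\lambda_a'=z_az_a'$ vanish, and
\[
\int_\T z_1z_2'\,du=-\int_\T z_2z_1'\,du=\e^2I,\qquad I=2\pi\int_0^1e^{\cos2\pi u+\sin2\pi u}\cos2\pi u\,du>0 .
\]
Together with \eqref{eq:Dj}, this yields $v_i\mathcal A+\e^2I\,D_i(w)=o(\e^2)$ for every $i$, with the same number $\mathcal A$. Therefore $D(w)$ is the limit of the vectors $-\e^{-2}I^{-1}\mathcal A\,v$, and it lies in the closed set $\R v$.

\smallskip
\textit{Part} (ii). Fix $i$ and normalize $h_i(\vac)=0$. On finite configurations, let $X=\sum_xx_i\eta_x$ and $X_2=\sum_xx_i^2\eta_x$. Condition (G) and summation by parts give
\[
LX=\Gamma j_i=0,\qquad L(X^2)=\Gamma c_i,\qquad LX_2=\sum_x(2x_i+1)\,\tau_xj_i=2\,\Gamma h_i .
\]
For a single particle, these identities show that $p^1(e_i)=p^1(-e_i)=r_i/2$, that $c_i^{[1]}=r_i$, and that $h_i^{[1]}=r_i/2$. For two particles, the square of the $i$-th coordinate of their relative position is $2X_2-X^2$. Hence, for $\varphi(x)=x_i^2$,
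\[
(Q\varphi)(x)=\Gamma(4h_i-c_i)(\xi^x),\qquad Q_0\varphi=2r_i=2\,(4h_i-c_i)^{[1]} .
\]
By \eqref{eq:second},
\begin{equation}\label{eq:Bh}
4h_i^{[11]}-c_i^{[11]}=\tfrac12\sum_xw(x)(V\varphi)(x)=\tfrac12\,r_iB_i(w).
\end{equation}

Take $\lambda(u)=\log\e+\cos2\pi u$. The function $P$ is differentiable outside a countable set, and $\lambda$ takes each value at most twice. So $\nu_u(\eta_0=1)=P'(\lambda(u))$ for almost every $u$. We insert \eqref{eq:expansion} in \eqref{eq:Einstein} and use $\int z^2\lambda''=-2\int(z')^2$ and $\int z^2(\lambda')^2=\int(z')^2$. The result is
\[
\frac{r_i}2\int_\T P'(\lambda)\bigl(\lambda''+(\lambda')^2\bigr)du-\frac12\bigl(4h_i^{[11]}-c_i^{[11]}\bigr)\int_\T(z')^2du=o(\e^2).
\]
Here $\int(z')^2=\e^2I'$, with a constant $I'>0$, and $r_i>0$ by (A2). In view of \eqref{eq:Bh},
\[
B_i(w)=\lim_{\e\to0}\frac{2}{\e^2I'}\int_\T P'(\lambda)\bigl(\lambda''+(\lambda')^2\bigr)du ,
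\]
and the right-hand side does not depend on $i$.

\smallskip
\textit{Part} (iii). By \eqref{eq:normal} and Definition~\ref{def:summable}, the function $u=w-1$ is summable, so $\hat u$ is continuous. The equation $wQ=0$ is equivalent to $uQ_0=-s$, that is, $\psi\hat u=\hat s$. As $t\to0$, we have $\psi(te_i)=r_it^2+o(t^2)$ and $\operatorname{Re}\hat s(te_i)=-\frac12r_iB_i(w)t^2+o(t^2)$. Hence $B_i(w)=-2\hat u(0)$ for every $i$.\qed

\section{Non-Gibbsianness of the explicit models}\label{sec:examples}

Let $d\ge2$ and assume (A2). For a finitely supported function $s$ with sum zero, we set
\begin{equation}\label{eq:T}
Ts(x)=\int_{[-\pi,\pi]^d}\frac{\hat s(k)}{\psi(k)}\,e^{-\ii k\cdot x}\,\frac{dk}{(2\pi)^d}.
\end{equation}
By Lemma~\ref{lem:Green}, a pair weight and its source are related by
\begin{equation}\label{eq:wT}
w=1+Ts .
\end{equation}
By Lemma~\ref{lem:unique} the pair weight is unique, so it has every lattice symmetry of $Q$. In particular, it is even when $q=1$. We also note that if $q=1$ and $\hat s$ is a polynomial in $\sigma_1,\ldots,\sigma_d$, then differentiating twice at $k=0$ gives
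\begin{equation}\label{eq:linear}
\hat s=-\frac12\sum_ir_iB_i(w)\,\sigma_i+\text{terms of degree at least two}.
\end{equation}

\subsection{Multi-class exclusion and Ising chains}

\subsubsection*{Proof of Theorem~\ref{thm:models}}
(a) All species have the same mean velocity, so $v=0$, and $r(\pm e_i)=p_i^++p_i^-$. The chain $Q$ differs from $Q_0$ only at the neighbors of the origin. The jumps to the origin are suppressed, and the two particles exchange places instead. This gives a jump from $e_i$ to $-e_i$ at rate $p_i^+$, and a jump from $-e_i$ to $e_i$ at rate $p_i^-$. For $\varphi(x)=x_i$ we obtain
\[
(V\varphi)(e_i)=(p_i^++p_i^-)-2p_i^+,\qquad(V\varphi)(-e_i)=-(p_i^++p_i^-)+2p_i^-,
\]
and $V\varphi=0$ at all other sites. Therefore every pair weight satisfies
\begin{equation}\label{eq:ASEP}
D_i(w)=(p_i^--p_i^+)\bigl(w(e_i)+w(-e_i)\bigr).
\end{equation}
This is not zero when $p_i^+\ne p_i^-$, and Theorem~\ref{thm:sum-rules}(i) gives the claim.

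\smallskip
(b) By Theorem~\ref{thm:sum-rules}(ii), it suffices to prove that
\begin{equation}\label{eq:chain-claim}
\text{if $\theta\ne0$, then no pair weight satisfies }B_1(w)=\cdots=B_d(w).
\end{equation}
Here $r_i=2\kappa_i$. The jumps to the origin are suppressed, and
\[
Q(\pm e_1,\pm2e_1)=r_1(1-\theta),\qquad Q(\pm2e_1,\pm e_1)=r_1(1+\theta).
\]
The other jump rates are those of $Q_0$. Let $w$ be a pair weight and put $Y=\theta\,(w(e_1)+w(2e_1))$, which is not zero. Since $w$ is even, its source is
\[
s=\sum_ir_iw(e_i)\bigl(\delta_{e_i}+\delta_{-e_i}-2\delta_0\bigr)-r_1Y\bigl(\delta_{2e_1}+\delta_{-2e_1}-\delta_{e_1}-\delta_{-e_1}\bigr).
\]
Using $2\cos2k_1-2\cos k_1=\sigma_1^2-3\sigma_1$, we find
\[
\hat s=-\sum_ir_iw(e_i)\,\sigma_i+r_1Y\,(3\sigma_1-\sigma_1^2).
\]

Suppose that all the $B_i(w)$ equal $B$. By \eqref{eq:linear}, $w(e_2)=B/2$ and $\hat s=-\frac B2\psi-r_1Y\sigma_1^2$. Hence \eqref{eq:wT} gives $w=1-\frac B2\delta_0-r_1Y\gamma$, where $\gamma$ is the function with Fourier transform $\sigma_1^2/\psi$. Evaluating at $0$ and at $e_2$ yields
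\[
\frac B2-1=-r_1Y\gamma(0)\qquad\text{and}\qquad\frac B2-1=-r_1Y\gamma(e_2).
\]
Thus $\gamma(0)=\gamma(e_2)$. This is impossible, because $\gamma(0)-\gamma(e_2)$ is the mean of the nonnegative and nonzero function $\sigma_1^2\sigma_2/(2\psi)$ over $[-\pi,\pi]^d$.\qed

\subsection{The driven lattice gas}

\subsubsection*{Proof of Theorem~\ref{thm:KLS}}
A step of the relative position by $e$ is produced by a jump $e$ of one particle or by a jump $-e$ of the other, with the same change of energy. Hence $Q$ is invariant under the reflections in both axes. A step along axis $i$ from $\{|x|_1=1\}$ to $\{|x|_1=2\}$ has rate $\alpha_i$, and the reverse step has rate $\omega_i\alpha_i$, where
\[
\alpha_1=\phi(K_1-E)+\phi(K_1+E),\qquad\alpha_2=2\phi(K_2),
\]
and $\omega_1,\omega_2$ are the left-hand and right-hand sides of \eqref{eq:KLS-condition}. The jumps to the origin are suppressed, and the other jump rates are those of $Q_0$.

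Suppose that a stationary summable Gibbs measure exists. Theorem~\ref{thm:sum-rules}(iii) gives a pair weight with $B_1(w)=B_2(w)$. We show that $\omega_1=\omega_2$.

\smallskip
\textit{Step 1.} (The weight away from the origin). The source $s$ is invariant under both reflections, has sum zero and is supported in $\{|x|_1\le2\}$. So $\hat s$ is a polynomial in $\sigma_1,\sigma_2$ of degree at most two, with no constant term. By \eqref{eq:linear}, its linear part is a multiple of $\psi=r_1\sigma_1+r_2\sigma_2$. Its terms in $\sigma_1^2$ and $\sigma_2^2$ can be removed by subtracting multiples of $\sigma_1\psi$ and $\sigma_2\psi$. Therefore
\[
\hat s=\psi\cdot(\text{a polynomial of degree at most one in }\sigma_1,\sigma_2)+t\,\sigma_1\sigma_2
\]
for some $t\in\R$. Such a polynomial is the transform of a function supported in $\{|x|_1\le1\}$. By \eqref{eq:wT},
\begin{equation}\label{eq:outside}
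w(x)=1+t\,\gamma(x)\qquad\text{for }|x|_1\ge2,
\end{equation}
where $\gamma$ now denotes the function with Fourier transform $\sigma_1\sigma_2/\psi$.

\smallskip
\textit{Step 2.} (The balance at $2e_1$ and at $e_1$). Let
\[
\mathcal J=\alpha_1\bigl(w(e_1)-\omega_1w(2e_1)\bigr)
\]
be the net flux from $e_1$ to $2e_1$. Since $(wQ)(2e_1)=0$, it equals the net flux from $2e_1$ to its three neighbors $y$ with $|y|_1=3$. By \eqref{eq:outside},
\[
\mathcal J=t\sum_yr(y-2e_1)\bigl(\gamma(2e_1)-\gamma(y)\bigr)=t\,r_1\bigl(\gamma(e_1)-\gamma(2e_1)\bigr).
\]
The second equality is the relation $(\gamma Q_0)(2e_1)=0$. It holds because $\gamma Q_0$ has Fourier transform $-\sigma_1\sigma_2$, and is therefore supported in $\{-1,0,1\}^2$.

Next, $(wQ)(e_1)=0$ and the reflection symmetry show that the net flux from $e_1$ to $e_1+e_2$ is $-\mathcal J/2$:
\[
\alpha_2\bigl(w(e_1)-\omega_2w(e_1+e_2)\bigr)=-\mathcal J/2 .
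\]
Eliminating $w(e_1)$, we get
\[
(\omega_2-\omega_1)\,w(e_1+e_2)=\Bigl(\frac1{\alpha_1}+\frac1{2\alpha_2}\Bigr)\mathcal J+\omega_1\bigl(w(2e_1)-w(e_1+e_2)\bigr)=-t\,C_1,
\]
where
\[
C_1=r_1\Bigl(\frac1{\alpha_1}+\frac1{2\alpha_2}\Bigr)\bigl(\gamma(2e_1)-\gamma(e_1)\bigr)+\omega_1\bigl(\gamma(e_1+e_2)-\gamma(2e_1)\bigr).
\]
By Lemma~\ref{lem:signs}, $C_1>0$.

\smallskip
\textit{Step 3.} (Conclusion). The same computation with the axes interchanged gives
\[
(\omega_1-\omega_2)\,w(e_1+e_2)=-t\,C_2,\qquad\text{with }C_2>0 .
\]
Adding the two identities shows that $t=0$. Since $w(e_1+e_2)>0$, we conclude that $\omega_1=\omega_2$. This proves the first assertion.

For (a), let $\chi(h)=e^{h/2}\phi(h)$, which is an even function. When $K_1=K_2=K$, the relation $\phi(-h)=e^h\phi(h)$ gives
\[
\alpha_1(\omega_1-\omega_2)=2e^{K/2}\sinh(E/2)\,\bigl(\chi(K+E)-\chi(K-E)\bigr).
\]
For the Metropolis rates $\chi(h)=e^{-|h|/2}$, and for the heat-bath rates $\chi(h)=1/\cosh(h/2)$. Both are strictly decreasing in $|h|$, so \eqref{eq:KLS-condition} holds whenever $KE\ne0$. Conversely, the Ising Gibbs measures are reversible if $E=0$, and the Bernoulli measures are stationary if $K=0$.

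For (b), we have $\omega_i=e^{K_i}$ when $E=0$, and the Ising Gibbs measures are reversible if $K_1=K_2$.\qed

\section{Non-Gibbsianness for generic rates}\label{sec:generic}

\subsubsection*{Proof of Theorems~\ref{thm:generic} and~\ref{thm:generic-one}}
Let $\mathcal U=\C_m$ if $q=1$, and $\mathcal U=\{c\in\C_m:v\ne0\}$ if $q\ge2$. In the second case, $v$ is a linear function of the rates, of rank $d\ge2$. So $\mathcal U$ is the complement of a subspace of codimension at least two in an open convex set. In both cases, $\mathcal U$ is open, connected and of full measure in $\C_m$.

\smallskip
\textit{Step 1.} (A finite linear system). For every $c\in\C_m$, the nonzero rows of $V$ are indexed by sites of $\K=\{|x|_1\le m+1\}$. For a row vector $y\in\R^{\K}$, the function $yV$ has finite support and sum zero. Define a square matrix $M=M(c)$ by
\[
yM=y-\bigl(T(yV)\bigr)\big|_{\K} .
\]
By Lemma~\ref{lem:Green}, the entries of $M$ are real analytic on $\mathcal U$.

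Let $\beta\in\{0,1\}$. The same lemma shows that a function $u$ that tends to $\beta$ at infinity satisfies $uQ=0$ if and only if $u=\beta+T(uV)$. Hence restriction to $\K$ is a bijection from these functions onto the solutions of $yM=\beta\ind$, with inverse $y\mapsto\beta+T(yV)$. By Lemma~\ref{lem:unique}, $M(c)$ is invertible whenever $c$ has a pair weight.

\smallskip
\textit{Step 2.} (An analytic obstruction). For $y\in\R^{\K}$, define $D(y)$ and $B_i(y)$ by \eqref{eq:moments} with $s=yV$. Set
\[
\mathcal O(c,y)=\begin{cases}\bigl(v_iD_k(y)-v_kD_i(y)\bigr)_{i<k},&q\ge2,\\[2pt] \bigl(B_i(y)-B_1(y)\bigr)_{i\ge2},&q=1.\end{cases}
\]
This vector is linear in $y$ and analytic in $c$. With $\operatorname{adj}$ denoting the adjugate matrix, the function
\[
\Theta(c)=\mathcal O\bigl(c,\ind\operatorname{adj}M(c)\bigr)
\]
is real analytic on $\mathcal U$. If $c\in\mathcal U$ has a pair weight $w$, then $w|_\K\,M=\ind$, and so
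\begin{equation}\label{eq:Theta}
\Theta(c)=\det M(c)\;\mathcal O(c,w|_\K),\qquad\det M(c)\ne0 .
\end{equation}
By Theorem~\ref{thm:sum-rules}, $\Theta(c)=0$ if $c\in\mathcal U$ has a stationary measure that is Gibbsian (for $q\ge2$) or a summable Gibbs measure (for $q=1$). We may therefore take
\[
\mathcal N=\C_m\setminus\{c\in\mathcal U:\Theta(c)\ne0\}.
\]
This set is relatively closed. Since $\mathcal U$ is connected, $\mathcal N$ has measure zero unless $\Theta$ vanishes identically.

\smallskip
\textit{Step 3.} (The obstruction is not identically zero). Suppose that $c^0\in\mathcal U$ has the pair weight $w^0=\ind\{x\ne0\}$. For $c$ near $c^0$, the matrix $M(c)$ is invertible, and Step~1 provides a solution $w$ of $wQ=0$ that tends to $1$. The equation at the origin forces $w(0)=0$. By Lemma~\ref{lem:Green}, $w\to w^0$ uniformly as $c\to c^0$. Thus all rates close to $c^0$ have a pair weight.

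If $q=1$, take Example (2), which belongs to $\C_m$ for $m\ge1$. At $\theta=0$ it has the pair weight $w^0$. For small $\theta\ne0$, it has a pair weight, and \eqref{eq:chain-claim} and \eqref{eq:Theta} show that $\Theta\ne0$.

If $q\ge2$, use the order $\succ$ of Example (1) and set, for $\eta_0\ne\eta_{e_i}$,
\[
c_1=1+\ind\{\eta_0=1\},\qquad c_2=1+\e\,\ind\{\eta_0\succ\eta_{e_2}\},\qquad c_i=1\quad(i\ge3).
\]
These rates belong to $\C_m$ for all $m\ge0$ and $\e\ge0$, and they have $v=-e_1$. At $\e=0$, every finite configuration satisfies
\[
\sum_\bb\bigl(c_\bb(\eta^\bb)-c_\bb(\eta)\bigr)=\sum_x\bigl(\ind\{\eta_{x+e_1}=1\}-\ind\{\eta_x=1\}\bigr)=0 .
\]
So the counting measure is invariant for two particles, and $w^0$ is a pair weight. For small $\e>0$ there is again a pair weight $w$. The number $D_2(w)$ involves only the moves along the second axis, whose rates are those of Example (1). Hence \eqref{eq:ASEP} gives $D_2(w)=-\e\,(w(e_2)+w(-e_2))\ne0$. Thus $v_1D_2-v_2D_1\ne0$, and $\Theta\ne0$ by \eqref{eq:Theta}. This completes the proof of both theorems.\qed

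\appendix

\section{Technical proofs}\label{app}

\begin{lemma}\label{lem:Green}
Let $d\ge2$, assume \textup{(A1)--(A2)}, and let $s$ be finitely supported with sum zero. Then $Ts$, defined by \eqref{eq:T}, is the only function $u$ that tends to $0$ at infinity and satisfies $uQ_0=-s$. For fixed $s$, the map $c\mapsto Ts$ is continuous from $\C_m$ to $\ell^\infty(\Z^d)$. For fixed $s$ and $x$, the map $c\mapsto Ts(x)$ is real analytic on $\C_m$ if $q=1$, and on $\{c\in\C_m:v\ne0\}$ if $q\ge2$.
\end{lemma}

\begin{proof}
We have $|\hat s(k)|\le C|k|$ and $\operatorname{Re}\psi(k)\ge|k|^2/C$, locally uniformly in $c$. Thus $|\hat s/\psi|\le C/|k|$, which is integrable because $d\ge2$. The Riemann--Lebesgue lemma shows that $Ts$ tends to $0$, and the equation follows from the definition of $\psi$. Uniqueness follows from the maximum principle, and continuity from dominated convergence.

If $q=1$, the bound on $\operatorname{Re}\psi=\sum_i(\operatorname{Re}r_i)\sigma_i$ persists for complex $r_i$ close to positive values. So $Ts(x)$ is holomorphic in the $r_i$.

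Let $q\ge2$ and $v\ne0$, and put $r_i^\pm=r(\pm e_i)$. The walk $Q_0$ has the transition probabilities
\[
p_t(x)=\prod_i\Bigl(\frac{r_i^+}{r_i^-}\Bigr)^{x_i/2}\int e^{-t\psi_*(k)-\ii k\cdot x}\frac{dk}{(2\pi)^d},\qquad\psi_*(k)=\sum_i\Bigl(r_i^++r_i^--2\sqrt{r_i^+r_i^-}\cos k_i\Bigr).
\]
Since $\psi_*\ge\sum_i\bigl(\sqrt{r_i^+}-\sqrt{r_i^-}\bigr)^2>0$, the Green function $G(x)=\int_0^\infty p_t(x)\,dt$ is finite and real analytic in the rates. For $\delta>0$, the function $\int_0^\infty e^{-\delta t}p_t\,dt$ has Fourier transform $1/(\delta+\psi)$. Convolving with $s$ and letting $\delta\downarrow0$ gives $Ts=s*G$, by dominated convergence. This is a finite sum of analytic functions.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $d\ge2$, assume \textup{(A1)--(A2)}, and suppose that a pair weight $w$ exists. If $uQ=0$ and $u$ tends to $0$ at infinity, then $u=0$. In particular, the pair weight is unique.
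\end{lemma}

\begin{proof}
The equation at the origin is $u(0)Q(0,0)=0$, so $u(0)=0$. For $x\ne0$, put $h(x)=u(x)/w(x)$. The equations $uQ=0$ and $wQ=0$ give
\[
\sum_{y\ne0,x}w(y)Q(y,x)\bigl(h(y)-h(x)\bigr)=0,\qquad x\ne0 .
\]
The coefficients are nonnegative, and they are positive when $y$ is a neighbor of $x$. Since $\Z^d\setminus\{0\}$ is connected and $h$ tends to $0$, the function $h$ can have neither a positive maximum nor a negative minimum.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $d=2$ and $r_1,r_2>0$, and let $\gamma$ have Fourier transform $\sigma_1\sigma_2/(r_1\sigma_1+r_2\sigma_2)$. Then
\[
\gamma(e_i)<\gamma(2e_i)<0<\gamma(e_1+e_2),\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}
By interchanging the axes, it suffices to treat $i=1$. For $k_2=k\in(0,\pi)$, put $a=r_2\sigma_2/r_1$, and define $\zeta=\zeta(k)\in(0,1)$ by $a=(1-\zeta)^2/\zeta$. Then
\[
\frac{\sigma_1\sigma_2}{r_1\sigma_1+r_2\sigma_2}=\frac a{r_2}\Bigl(1-\frac a{\sigma_1+a}\Bigr),\qquad\int_{-\pi}^\pi\frac{a\,e^{-\ii k_1x_1}}{\sigma_1+a}\,\frac{dk_1}{2\pi}=\frac{1-\zeta}{1+\zeta}\,\zeta^{|x_1|} .
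\]
Hence, for $x_1\ge1$,
\[
\gamma(x)=-\frac1{\pi r_2}\int_0^\pi f(k)\,\zeta(k)^{x_1-1}\cos(kx_2)\,dk,\qquad f=\frac{(1-\zeta)^3}{1+\zeta}>0 .
\]
Since $0<\zeta<1$, we get $\gamma(e_1)<\gamma(2e_1)<0$. The function $\zeta$ is strictly decreasing in $k$, so $f$ is strictly increasing. Therefore $\int_0^\pi f(k)\cos k\,dk<0$, which means that $\gamma(e_1+e_2)>0$.
\end{proof}

\end{document}
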